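\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\hdim}{dim_{\mathsf{H}}}
\DeclareMathOperator{\pdim}{dim_{\mathsf{P}}}
\DeclareMathOperator{\bdim}{dim_{\mathsf{B}}}
\DeclareMathOperator{\ubdim}{\overline{dim}_{\mathsf{B}}}
\DeclareMathOperator{\lbdim}{\underline{dim}_{\mathsf{B}}}

\title{Squares, centers and binary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Squares, binary expansions, Hausdorff dimension, box dimension, packing dimension}

\begin{document}

\begin{abstract}
Keleti, Nagy and Shmerkin proved that if a compact set contains the boundary of an axes-parallel square around every point of $[0,1]^2$, then its least possible Hausdorff dimension is $1$, while its least possible box and packing dimensions are $\frac74$. We give a short, self-contained proof of this theorem and of its sharp versions for arbitrary sets of centers. All the extremal examples come from one rule for choosing the binary digits of the radius, and the box and packing estimates come from one count of midpoints.
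\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

By a theorem of Bourgain \cite{Bo} and Marstrand \cite{Ma}, a planar set containing a circle around every point cannot be Lebesgue null. Keleti, Nagy and Shmerkin \cite{KNS} discovered that squares behave very differently, and determined how small a union of squares with prescribed centers can be. The aim of this note is to prove their results more simply.

Most of the work in \cite{KNS} goes into the examples. For Hausdorff dimension, a dense $G_\delta$ set gives an immediate example that is not closed, and a closed one is obtained by adapting a construction of Davies, Marstrand and Taylor \cite{DMT}. Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK} later replaced this by a Baire category argument in a space of compact sets; their argument does not address box or packing dimension. For those dimensions, the examples in \cite{KNS}, and in Thornton's extension to cubes \cite{Th}, start from a finite set found by Bodor, M\'esz\'aros, Nagy and Tomon: the four-digit numbers in base $k$ with at least one zero digit (see \cite[Section 4]{Ke}). Infinitely many scaled copies of such sets are added together. Each summand loses a constant factor, so the bases have to grow. This leads to factorial scales, a dimension lemma for infinite sums and, for general sets of centers, a second construction with its own multiscale covering estimates.

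The constant factor is lost because the position of the zero is left open afresh in every summand. We instead decide at the outset, for each binary place, which of the numbers $x+r$, $y+r$, $x-r$, $y-r$ is to be constrained there. Each of the four numbers then lies in its own Cantor set, and we take a union only once, at the end. Base $2$ suffices, and dimensions are found by counting places. Moreover the assignment of places is arbitrary: dealing them out cyclically gives box dimension $\frac74$, and dealing them out in long blocks gives Hausdorff dimension $1$. Thus one short statement, Proposition~\ref{p:digits}, replaces all the tools mentioned above.

For the lower bounds we keep the strategy of \cite{KNS}, namely midpoints on diagonals and localization by radius, and the gain is more modest. The two cases in their main lemma become a single count of rich and poor lines, a standard device in incidence geometry. One consequence of this count, Lemma~\ref{l:sides}, serves for both box and packing dimension. It also gives the discrete estimate without the logarithmic loss of \cite{KNS}. That improvement is due to Menezes \cite{Me}, who proved it in all dimensions using entropy and induction; we use neither.

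Several other ideas are borrowed. Choosing the digits of $r$ from right to left is the idea of the four-digit example. Reserving different scales for different constraints goes back at least to \cite{DMT}, and tuples of sets in place of a single set were used for a related problem in finite groups by Alon, Bukh and Sudakov \cite{ABS}. The ways in which we assemble planar examples from subsets of the line, including the shrinking grids of Section~\ref{ss:grids}, are those of \cite{KNS}. The estimate \eqref{e:small} and its summation over dyadic radii are counting versions of maximal function bounds of Olivo and Shmerkin \cite{OS}. We use none of the results of these papers.

\subsection{Statement of main results}

A \emph{square around $(x,y)$} is the boundary of $[x-r,x+r]\times[y-r,y+r]$ for some $r>0$, called its \emph{radius}. Sets of centers are nonempty, and box dimensions are taken only of bounded sets. The following are Theorems 1.1--1.3 of \cite{KNS}.

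\begin{theorem}\label{t:H}
Some closed set $B\subset\R^2$ with $\hdim B=1$ contains a square around every point of $\R^2$.
\end{theorem}

\begin{theorem}\label{t:all}
If $B$ contains a square around every point of $[0,1]^2$, then $\pdim B$, $\lbdim B$ and $\ubdim B$ are at least $\frac74$. For some compact $B$ of this kind, all three equal $\frac74$.
\end{theorem}

\begin{theorem}\label{t:general}
If $B$ contains a square around every point of $S\subset\R^2$, then
\begin{enumerate}
\item[(a)] $\dim B\ge\max(1,\frac78\dim S)$ for $\dim=\lbdim$ and $\dim=\ubdim$;
\item[(b)] $\pdim B\ge1+\frac38\pdim S$.
\end{enumerate}
Given $s\in[0,2]$, each of the following holds for some such pair of compact sets:
\begin{enumerate}
\item[(a$'$)] $\bdim S=s$ and $\bdim B=\max(1,\frac78s)$;
\item[(b$'$)] $\pdim S=s$ and $\pdim B=1+\frac38s$.
\end{enumerate}
\end{theorem}

The companion results on vertices and on finite sets \cite[Theorems 1.4, 1.6 and 1.7]{KNS} take little extra work, so we prove them too.

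\begin{theorem}\label{t:vertices}
If $B$ contains the vertices of a square around every point of $S\subset\R^2$, then
\begin{enumerate}
\item[(a)] $\hdim B\ge\max(\hdim S-1,0)$;
\item[(b)] $\dim B\ge\frac34\dim S$ for $\dim=\pdim$, $\lbdim$ and $\ubdim$.
\end{enumerate}
Given $s\in[0,2]$, each of the following holds for some such pair of compact sets, with $S=[0,1]^2$ when $s=2$:
\begin{enumerate}
\item[(a$'$)] $\hdim S=s$ and $\hdim B=\max(s-1,0)$;
\item[(b$'$)] $\pdim S=\bdim S=s$ and $\pdim B=\bdim B=\frac34s$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:discrete}
Consider $M$ squares with distinct centers.
\begin{enumerate}
\item[(a)] Together they have at least $\frac12M^{3/4}$ vertices.
\item[(b)] If their vertices lie in $\Z^2$, their union contains $\Omega(M^{7/8})$ points of $\Z^2$.
\end{enumerate}
For every $M$, both bounds are attained up to an absolute constant factor.
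\end{theorem}

\subsection{Structure of the paper}

Section~\ref{s:prelim} fixes notation. Section~\ref{s:H} contains the digit construction and the results on Hausdorff dimension. The counting is done in Section~\ref{s:discrete} and turned into dimension estimates in Section~\ref{s:estimates}. Section~\ref{s:examples} shows that these estimates are sharp, and Section~\ref{s:remarks} records two further consequences. Theorem~\ref{t:H} rests on Proposition~\ref{p:digits} alone. Theorem~\ref{t:all} needs, in addition, only Lemmas~\ref{l:midpoints} and~\ref{l:sides} and the count \eqref{e:cyclic}.

\section{Preliminaries}\label{s:prelim}

We write $\N=\{1,2,\dots\}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. A \emph{cell} is a set $z+[0,1)^d$ with $z\in\Z^d$. For bounded $E\subset\R^d$, let $N(E)$ be the number of cells meeting $E$, and put $N_n(E)=N(2^nE)$. Then $\lbdim E$ and $\ubdim E$ are the lower and upper limits of $\frac1n\log_2N_n(E)$. We use the standard inequalities $\hdim\le\lbdim$ and $\hdim\le\pdim\le\ubdim$, and the formula
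\begin{equation}\label{e:packing}
\pdim E=\inf\Big\{\sup_i\ubdim E_i:\ E\subset\bigcup_{i=1}^\infty E_i,\ E_i\text{ bounded}\Big\};
\end{equation}
see \cite[Chapter 3]{Fa}. Taking closures and finite unions does not change the supremum, so the $E_i$ may be required to be compact and increasing.

For a set of places $I\subset\{0,1,2,\dots\}$, put $I(n)=|I\cap[0,n]|$ and
\[
C(I)=\Big\{\sum_{j\in I}\eps_j2^{-j}:\ \eps_j\in\{0,1\}\Big\}.
\]
This set is compact. The places $j>n$ contribute at most $2^{-n}$, so
\begin{equation}\label{e:count}
N_n(C(I))\le2^{I(n)+1}.
\end{equation}
If the $\eps_j$ are chosen by fair coin tosses, an interval of length $2^{-n}$ has probability at most $3\cdot2^{-I(n)}$. Hence \eqref{e:count} and the mass distribution principle \cite[4.2]{Fa} give
\begin{equation}\label{e:product}
P(n)+Q(n)=sn+o(n)\quad\Longrightarrow\quad\dim\big(C(P)\times C(Q)\big)=s
\end{equation}
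for each of $\hdim$, $\pdim$ and $\bdim$.

\section{The digit construction and Hausdorff dimension}\label{s:H}

\subsection{Choosing the radius, and the proof of Theorem~\ref{t:H}}

For Theorems~\ref{t:H} and~\ref{t:all} we need the next proposition only with $J=\N$. Then $C(J)=[0,1]$, and $K_i$ consists of the numbers in $[0,2]$ having a binary expansion that vanishes on $I_i$.

\begin{prop}\label{p:digits}
Let $J\subset\N$ be the disjoint union of $I_1,\dots,I_4$, and put
\[
K_i=C\big((J\cup(J-1))\setminus I_i\big).
\]
There is a set $A\subset[-3,3]$, the union of one isometric copy of each $K_i$, such that for all $x,y\in C(J)$ some $r\in[1,2]$ satisfies $x\pm r,\,y\pm r\in A$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{e:claim}
\text{for all }a_1,\dots,a_4\in C(J)\text{ there is }t\in C(J)\text{ with }a_i+t\in K_i\text{ for all }i.
\end{equation}
As $C(J)$ and the $K_i$ are compact, we may assume that each $a_i$ is a sum of distinct terms $2^{-j}$ with $j\in J\cap[1,n]$, and work with terminating expansions.

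Start from $t=0$ and visit the places $j\in J\cap[1,n]$ in decreasing order. If $j\in I_i$ and the $j$th digit of $a_i+t$ is $1$, add $2^{-j}$ to $t$. This makes that digit $0$, and in none of the four sums does it change a place visited earlier. So in the end $t\in C(J)$, and the digits of $a_i+t$ vanish on $I_i$. They also vanish at every $j$ with $j,j+1\notin J$: both summands have zeros at $j$ and $j+1$, so no carry reaches $j$. This proves \eqref{e:claim}.

Let $\tau=\sum_{j\in J}2^{-j}$, so that $\tau-C(J)=C(J)$. Apply \eqref{e:claim} to $x,y,\tau-x,\tau-y$ and put $r=t+1$. Then $x+r$, $y+r$, $x-r$, $y-r$ lie in
\[
A=(K_1+1)\cup(K_2+1)\cup(\tau-1-K_3)\cup(\tau-1-K_4).\qedhere
\]
\end{proof}

It follows that the compact set
\[
G(A)=(A\times[-3,3])\cup([-3,3]\times A)
\]
contains a square around every point of $C(J)^2$, with vertices in $A\times A$.

\begin{proof}[Proof of Theorem~\ref{t:H}]
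Cut $J=\N$ into the blocks $L_k=\{j:k!\le j<(k+1)!\}$, $k\ge1$, and let $I_i$ be the union of the $L_k$ with $k\equiv i\pmod4$. By \eqref{e:count},
\begin{equation}\label{e:blocks}
N_n(K_i)\le2^{k!+1}=2^{o(n)}\qquad\text{for }n=\max L_k,\quad k\equiv i\pmod 4.
\end{equation}
So each $K_i\times[-3,3]$ has lower box dimension, and hence Hausdorff dimension, equal to $1$. As $G(A)$ consists of eight isometric copies of such sets, $\hdim G(A)=1$. Take $B=G(A)+\Z^2$, which is closed because $G(A)$ is compact.
\end{proof}

\subsection{The vertices problem}

\begin{proof}[Proof of Theorem~\ref{t:vertices}(a),(a$'$)]
The set $S$ lies in $B+\R(1,1)$, a Lipschitz image of $B\times\R$, and $\hdim(B\times\R)\le\hdim B+1$ by \cite[7.3]{Fa}. This proves (a).

For (a$'$), keep $L_k$, $K_i$ and $A$ from the last proof, and put $\sigma=\max(s-1,0)$. Choose $D,D'\subset\N$ with $D(n)=\floor{\sigma n}$ and $D'(n)=\floor{(s-\sigma)n}$ for all $n$. Let the pair $(P,Q)$ of subsets of $\N$ agree with $(D,D')$ on the blocks $L_k$ with $k\equiv1,2,3,4\pmod8$, and with $(D',D)$ on the other blocks. Set
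\[
S=C(P)\times C(Q),\qquad B=(C(P)\times A)\cup(A\times C(Q)).
\]
Then $\hdim S=s$ by \eqref{e:product}. If $n=\max L_k$ with $k\equiv i\pmod8$, then $P(n)\le k!+\sigma n$, so $N_n(C(P)\times K_i)\le2^{\sigma n+o(n)}$ by \eqref{e:blocks}. The same bound holds for $K_i\times C(Q)$ when $k\equiv i+4\pmod8$. Hence $\hdim B\le\sigma$.

For each $(x,y)\in S$, the set $B$ contains $(x\pm r,y)$ and $(x,y\pm r)$ for some $r>0$. So the images of $S$ and $B$ under $(x,y)\mapsto(x+y-\frac12,\,x-y+\frac12)$ form a pair as in the theorem, and (a) forces $\hdim B=\sigma$. If $s=2$, then $P=Q=\N$ and the image of $S$ contains $[0,1]^2$.
\end{proof}

\section{Discrete results}\label{s:discrete}

\subsection{Counting centers}

We allow $r=0$ in the first lemma so that radii can later be rounded down.

\begin{lemma}\label{l:midpoints}
Let $V\subset\R^2$ be finite. Suppose that for every $(x,y)\in S$ there is $r\ge0$ such that the four points $(x\pm r,y\pm r)$ lie in $V$. Then $|S|\le\frac94|V|^{4/3}$.
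\end{lemma}

\begin{proof}
Call a line of slope $\pm1$ \emph{rich} if it contains at least $t=\lceil|V|^{1/3}\rceil$ points of $V$, and \emph{poor} otherwise. There are at most $|V|/t$ rich lines of each slope, so at most $(|V|/t)^2$ points lie on two rich lines. Every other point of $S$ is the midpoint of two, possibly equal, points of $V$ on a poor line. A poor line with $m$ points of $V$ has at most $m(m+1)/2\le mt/2$ such midpoints, and the numbers $m$ add up to at most $2|V|$. Thus
\[
|S|\le(|V|/t)^2+t|V|\le\tfrac94|V|^{4/3},
\]
since $\lambda^{-2}+\lambda\le\frac94$ for $\lambda=t/|V|^{1/3}\in[1,2]$.
\end{proof}

\begin{lemma}\label{l:sides}
Let $B\subset\R^2$ be bounded and $\rho>0$. Suppose that around every point of $S$ there is a square each of whose sides meets $B$ in a set of length (outer linear measure) at least $\rho$. Then $S$ is bounded and
\[
N(S)=O\big((N(B)/\rho)^{8/3}\big).
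\]
\end{lemma}

\begin{proof}
Let $H$ be the set of $a\in\Z$ for which the column $[a,a+1)\times\R$ or the row $\R\times[a,a+1)$ contains at least $\rho$ cells meeting $B$. Then $|H|\le2N(B)/\rho$. If one of the given squares has center $(x,y)$ and radius $r$, then $\floor{x\pm r},\floor{y\pm r}\in H$. Hence $\floor x\pm\floor r$ and $\floor y\pm\floor r$ lie in $H'=H+\{-1,0,1\}$. Apply Lemma~\ref{l:midpoints} to $V=H'\times H'$ and the points $(\floor x,\floor y)$.
\end{proof}

This estimate is efficient for large squares. For small squares we apply it locally.

\begin{prop}\label{p:78}
If a bounded set $B$ contains a square around every point of $S$, then $N(S)=O(N(B)^{8/7})$.
\end{prop}

\begin{proof}
Put $b=N(B)$ and fix one square in $B$ around each point of $S$. The centers with radius less than $1$ meet at most $9b$ cells. For $\rho=1,2,4,\dots$, let $S_\rho$ be the set of centers with radius in $[\rho,2\rho)$. By Lemma~\ref{l:sides},
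\begin{equation}\label{e:large}
N(S_\rho)=O\big((b/\rho)^{8/3}\big).
\end{equation}
Partition the plane into tiles $T=\rho z+[0,\rho)^2$, $z\in\Z^2$. The squares around $S_\rho\cap T$ lie in the $5\times5$ array $T^*$ of tiles centered at $T$. With $m=N(S_\rho\cap T)\le\rho^2$, Lemma~\ref{l:sides} gives
\[
m=m^{5/8}m^{3/8}\le\rho^{5/4}\cdot O\big(N(B\cap T^*)/\rho\big).
\]
Each cell lies in $25$ of the sets $T^*$, so summing over $T$ yields
\begin{equation}\label{e:small}
N(S_\rho)=O(\rho^{1/4}b).
\end{equation}
Use \eqref{e:small} for $\rho\le b^{4/7}$ and \eqref{e:large} for $\rho>b^{4/7}$. Both geometric series have sum $O(b^{8/7})$.
\end{proof}

\subsection{Cyclic assignment of places}

Given $J\subset\N$, deal out its elements in increasing order to $I_1,I_2,I_3,I_4,I_1,\dots$, and let $A_J$ be the resulting set from Proposition~\ref{p:digits}. Since $I_i(n)\ge\frac14J(n)-1$, we get from \eqref{e:count} that
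\begin{equation}\label{e:cyclic}
N_n(A_J)=O\big(2^{\frac34J(n)+e(n)}\big),\qquad N_n(G(A_J))=O\big(2^{n+\frac34J(n)+e(n)}\big).
\end{equation}
Here $e(n)$ counts the $j\in[0,n]$ with $j\notin J$ and $j+1\in J$. There is one such $j$ for each run of consecutive elements of $J$ that starts by $n+1$.

\begin{proof}[Proof of Theorem~\ref{t:discrete}]
Part (a) follows from Lemma~\ref{l:midpoints}, as $\frac94<2^{4/3}$. In (b), the union $B$ of the squares satisfies $N(B)=|B\cap\Z^2|$. The centers lie in $\frac12\Z^2$, so they meet at least $M/4$ cells, and Proposition~\ref{p:78} applies.

For sharpness, choose $m$ with $M\le4^m<4M$ and let $J=\{1,\dots,m\}$. By \eqref{e:cyclic}, $2^mA_J$ is a set of $O(2^{3m/4})$ integers. Around each of the $4^m$ points of $2^mC(J)^2$ there is a square in $2^mG(A_J)$ with vertices in $(2^mA_J)^2$. These two sets contain $O(M^{7/8})$ and $O(M^{3/4})$ lattice points, respectively. Keep any $M$ of the squares.
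\end{proof}

\section{Lower bounds for box and packing dimensions}\label{s:estimates}

\begin{proof}[Proof of Theorem~\ref{t:general}(a),(b)]
Proposition~\ref{p:78}, applied to $2^nB$ and $2^nS$, gives $N_n(B)=\Omega(N_n(S)^{7/8})$ for every $n$. As $B$ also contains a segment, (a) follows.

For (b), cover $B$ by compact sets $B_1\subset B_2\subset\cdots$. Let $S_i$ consist of the points of $S$ around which there is a square whose four sides each meet $B_i$ in length at least $1/i$. By continuity of measure, $S=\bigcup_iS_i$. Lemma~\ref{l:sides}, applied to $2^nB_i$ with $\rho=2^n/i$, gives
\[
N_n(B_i)=\Omega\big(i^{-1}2^nN_n(S_i)^{3/8}\big).
\]
So $\ubdim B_i\ge1+\frac38\ubdim S_i$ whenever $S_i\ne\varnothing$. Take the supremum over $i$ and use \eqref{e:packing}.
\end{proof}

The case $S=[0,1]^2$ is the first assertion of Theorem~\ref{t:all}. In this case Proposition~\ref{p:78} can be bypassed. Indeed, for some $\rho>0$ the centers with radius at least $\rho$ form a set $S'$ of outer area $c>0$. Then $N_n(S')\ge c4^n$, and Lemma~\ref{l:sides} gives $\lbdim B\ge\frac74$ directly.

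\begin{proof}[Proof of Theorem~\ref{t:vertices}(b)]
For bounded $B$, round the centers and radii down to integers and apply Lemma~\ref{l:midpoints} with $V=\{(\floor u,\floor v):(u,v)\in B\}+\{-1,0,1\}^2$. This gives $N(S)=O(N(B)^{4/3})$, and dilating by $2^n$ gives both box dimension estimates. For packing dimension, cover $B$ by compact sets $B_1\subset B_2\subset\cdots$ and let $S_i$ be the set of centers whose four vertices lie in $B_i$. Then $S=\bigcup_iS_i$ and $\ubdim B_i\ge\frac34\ubdim S_i$, so \eqref{e:packing} applies again.
\end{proof}

\section{Examples for box and packing dimensions}\label{s:examples}

By Section~\ref{s:estimates}, in each example it is enough to find the dimension of $S$ and to bound $\ubdim B$ from above.

\subsection{Cantor sets}

\begin{proof}[End of the proof of Theorem~\ref{t:all}]
Take $B=G(A_\N)$. Here $J(n)=n$ and $e(n)=1$, so $N_n(B)=O(2^{7n/4})$ by \eqref{e:cyclic}.
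\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:general}(b$'$) and~\ref{t:vertices}(b$'$)]
Let
\[
J=\N\cap\bigcup_{k\ge1}\big[k^2,(k+\tfrac s2)^2\big),\qquad S=C(J)^2.
\]
The $k$th interval contains $sk+O(1)$ integers, so $J(n)=\frac s2n+O(\sqrt n)$ and $e(n)=O(\sqrt n)$. Thus $\pdim S=\bdim S=s$ by \eqref{e:product}, and $S=[0,1]^2$ if $s=2$. By \eqref{e:cyclic}, $\ubdim G(A_J)\le1+\frac38s$ and $\ubdim(A_J\times A_J)\le\frac34s$. Take $B=G(A_J)$ for the first theorem and $B=A_J\times A_J$ for the second.
\end{proof}

\subsection{Shrinking grids}\label{ss:grids}

\begin{proof}[Proof of Theorem~\ref{t:general}(a$'$)]
The case $s=2$ is Theorem~\ref{t:all}. For $s<2$, put $\alpha=s/(2-s)$. For $k\ge0$ let $J_k=\{1,\dots,\lceil\alpha k\rceil\}$ and
\[
S_k=2^{-k}C(J_k)^2,\qquad B_k=2^{-k}G(A_{J_k}).
\]
The sets $S=\{0\}\cup\bigcup_kS_k$ and $B=\{0\}\cup\bigcup_kB_k$ are compact, and $B$ contains a square around every point of $S$ (note that $0\in S_0$).

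Fix $n\ge1$. The origin and all the pieces with $k>n$ together contribute $O(1)$ to $N_n(S)$ and $N_n(B)$. For $k\le n$, put $\mu(k)=\min(n-k,\alpha k)$. Since $C(J_k)$ is the grid of spacing $2^{-\lceil\alpha k\rceil}$ in $[0,1)$, and by \eqref{e:cyclic},
\[
2^{2\mu(k)}\le N_n(S_k)\le2^{2\mu(k)+2},\qquad N_n(B_k)=O\big(2^{n-k+\frac34\mu(k)}\big).
\]
As functions of a real variable $k\in[0,n]$, the exponents are linear on either side of $k^*=(1-\frac s2)n$, and take the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & k=0 & k=k^* & k=n\\ \hline
2\mu(k) & 0 & sn & 0\\
n-k+\frac34\mu(k) & n & \frac78sn & 0
\end{array}
\]
Summing over $k$ gives $N_n(S)=O(n2^{sn})$ and $N_n(B)=O(n2^{n\max(1,7s/8)})$. The single piece $k=\lceil k^*\rceil$ gives $N_n(S)\ge2^{sn-2}$. Hence $\bdim S=s$ and $\ubdim B\le\max(1,\frac78s)$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

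The example $G(A_\N)$ is optimal up to a constant factor at every scale. It satisfies $N_n=O(2^{7n/4})$, while Proposition~\ref{p:78} gives $N_n(B)=\Omega(2^{7n/4})$ for every bounded $B$ in Theorem~\ref{t:all}. Its squares have radii in $[1,2]$, and its $\delta$-neighborhood has area $O(\delta^{1/4})$. Testing on the indicator of this neighborhood shows that the maximal operator of \cite{OS} for square boundaries has $L^p$ norm $\Omega(\delta^{-1/(4p)})$. This removes, in that case, the loss of $\delta^\eps$ from the lower bound in \cite[Theorem 1.2]{OS}.

The claim \eqref{e:claim} also gives \cite[Proposition 1.5]{KNS}: some closed set of Hausdorff dimension $0$ contains the vertices of a possibly rotated square around every point of the plane. Take the sets $K_i$ from the proof of Theorem~\ref{t:H}. Given $x,y\in[0,1]$, apply \eqref{e:claim} to $(x,y,1-x,1-y)$ and to $(y,1-x,1-y,x)$, and call the two resulting shifts $u-1$ and $v-1$. The $i$th of the four vertices
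\[
(x+u,y+v),\quad(x-v,y+u),\quad(x-u,y-v),\quad(x+v,y-u)
\]
then lies in a fixed isometric copy of $K_i\times K_i$, which has Hausdorff dimension $0$ by \eqref{e:blocks}. Adding $\Z^2$ to the union of these four copies gives the required set.

\end{document}
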